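\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\title[Common hypercyclic vectors and attractive fixed points]{Common hypercyclic vectors for composition operators with many attractive fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Aut}{\mathrm{Aut}(\D)}

\newtheorem{defi}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}

\begin{document}

\begin{abstract}
We determine the subsets $B$ of the circle for which the composition operators induced by the automorphisms of the disk with attractive fixed point in $B$ share a hypercyclic vector, on $H(\D)$, on $H^p$ and on $L^p(\T)$. On $H(\D)$, a Borel set has this property exactly when it contains no uniformly perfect set. We also show that the family of all parabolic automorphisms has a common hypercyclic vector on each of these spaces.
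\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Let $T$ be a continuous operator on a separable Fr\'echet space. A vector is \emph{hypercyclic} for $T$ when its orbit under $T$ is dense, and we write $HC(T)$ for the set of these vectors. This set is residual as soon as it is nonempty, so countably many hypercyclic operators always share a hypercyclic vector. Uncountable families may or may not do so.

We consider the operators $C_\vp f=f\circ\vp$, where $\vp$ is an automorphism of the unit disk $\D$ with no fixed point in $\D$. Such a map is parabolic or hyperbolic, and it has an attractive fixed point on the circle $\T$. The operator $C_\vp$ is hypercyclic on the space $H(\D)$ of holomorphic functions (Seidel and Walsh \cite{SW}) and on the Hardy space $H^2$ (Bourdon and Shapiro \cite{BS}). When the attractive fixed point is prescribed, one vector serves for all $\vp$:

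\begin{thm}[Bayart; Bayart and Grivaux]\label{old}
Let $\omega\in\T$. On each of $H(\D)$, $L^2(\T)$ and $H^2$, the operators $C_\vp$, where $\vp$ is attracted to $\omega$, have a residual set of common hypercyclic vectors.
\end{thm}

The first two cases are the main results of \cite{B04}. The third was asked there and settled in \cite{BG}. Later, Bayart, Grivaux and Mortini \cite{BGM} found a Blaschke product which is universal, in the unit ball of $H^\infty$, for the same family. Bayart \cite{B16}, building on Costakis and Sambarino \cite{CS}, treated groups of operators indexed by $\R^d$ by reducing the problem to coverings of the parameter set. We follow that general idea, with hyperbolic geometry in place of Euclidean geometry.

Here the attractive fixed point is allowed to range over a set $B\subset\T$. Theorem \ref{old} and Baire's theorem handle countable sets. In the other direction, \cite{B04} uses Fatou's theorem to exclude sets of positive measure on $H^2$. We know of no earlier result between these two cases, and of no obstruction on $H(\D)$. We give a necessary and sufficient condition on an arbitrary set $B$, for $H(\D)$ in Theorem \ref{thmH} and for $H^p$ and $L^p(\T)$ in Theorem \ref{thmL}. In particular:
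\begin{itemize}
\item On $H(\D)$, a Borel set $B$ is allowed if and only if it contains no uniformly perfect set. Some sets of full measure are allowed, and the triadic Cantor set is not.
\item On $H^p$ and $L^p(\T)$, every set of Hausdorff dimension $0$ is allowed, and so are some sets of dimension $1$. For every $s>0$, some set of dimension less than $s$ is not.
\item Every obstruction above comes from the hyperbolic maps. The family of \emph{all} parabolic automorphisms has a common hypercyclic vector on each of these spaces (Theorem \ref{thmP}).
\end{itemize}
The last point corrects Theorem 6 of the arXiv version of \cite{B04}, where the positive measure obstruction is stated for both types of automorphisms. Its proof uses the nontangential convergence of the orbits, and is valid for hyperbolic maps only.

Section 1 contains an interpolation theorem and a criterion for common hypercyclicity. The main results are stated and proved in Section 2. Section 3 gives examples, an extension to self-maps which are not automorphisms, and a question.

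\section{Interpolation and hypercyclicity}

Throughout, $X$ is one of the spaces $H(\D)$, $H^p$, $L^p(\T)$, with $1\le p<\infty$. When $X=L^p(\T)$, ``polynomial'' means trigonometric polynomial. The map $(f,\sigma)\mapsto f\circ\sigma$ is continuous from $X\times\Aut$ to $X$. We write $\vp_n$, $n\in\Z$, for the iterates of $\vp$, and $\id(z)=z$. The constants denoted by $C$, or implicit in $\asymp$, are absolute.

\subsection{Geometry of the disk}

For $a,b\in\D$ put
$$\rho(a,b)=\Big|\frac{a-b}{1-\bar ab}\Big|,\qquad
c(a,b)=1-\rho(a,b)^2=\frac{(1-|a|^2)(1-|b|^2)}{|1-\bar ab|^2},$$
and let $d=\log\frac{1+\rho}{1-\rho}$ be the hyperbolic distance. These quantities are invariant under $\Aut$. Since $c=\cosh^{-2}(d/2)$, the triangle inequality gives
\begin{equation}\label{harnack}
c(z,b)\le e^{d(z,a)}c(a,b).
\end{equation}
For $a\ne0$, $0<r<1$ and $\eps>0$, we set $a^*=a/|a|$ and
$$\delta_r(z)=\frac{z+r}{1+rz},\qquad \psi_a=a^*\delta_{|a|},\qquad
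I_\eps(a)=\{\omega\in\T:\ |\omega-a^*|<\eps(1-|a|)\}.$$
Thus $\psi_a(0)=a$ and $\psi_a^{-1}(0)=-|a|$. We shall use the following elementary estimates, where $\omega\in\T$ and $0<t<1$:
\begin{gather}
|1-\bar ab|\asymp(1-|a|)+(1-|b|)+|a^*-b^*|,\label{size}\\
|a|\ge\tfrac12,\ \ \rho(a,t\omega)<\theta\le\tfrac12\ \Longrightarrow\ \omega\in I_{16\theta}(a),\label{shadow}\\
\omega\in I_\eps(a)\ \Longrightarrow\ \rho(a,|a|\omega)\le\eps\ \text{ and }\ |\psi_a^{-1}(\omega)-1|\le2\eps.\label{shadow2}
\end{gather}

Let $\vp$ have attractive fixed point $\omega$, and send $\D$ to the right half-plane by $z\mapsto(\omega+z)/(\omega-z)$. If $\vp$ is parabolic, it becomes $w\mapsto w+it$ with $t\in\R\setminus\{0\}$. If it is hyperbolic, it becomes $w\mapsto\lambda(w-it)+it$ with $\lambda>1$ and $t\in\R$. In the second case define $r_n$ by $\frac{1+r_n}{1-r_n}=\lambda^n$. Since $\lambda^{-n}(\lambda^n(w-it)+it)\to w-it$, we obtain that
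\begin{equation}\label{radial}
\psi_{r_n\omega}^{-1}\circ\vp_n\ \text{ converges in }\Aut.
\end{equation}

\subsection{The size of the set of common hypercyclic vectors}

For a family $A$ of automorphisms with no fixed point in $\D$, let $HC(A)=\bigcap_{\vp\in A}HC(C_\vp)$. The second half of the next statement is the argument of \cite[Proposition 1]{B04}.

\begin{prop}\label{dense}
If $HC(A)$ is nonempty, it is dense in $X$. If $A$ is $\sigma$-compact, $HC(A)$ is a $G_\delta$ set.
\end{prop}

\begin{proof}
If $P$ is a polynomial and $\vp$ is attracted to $\omega$, then $P\circ\vp_n$ tends to the constant $P(\omega)$ in $X$. Hence $f\in HC(A)$ implies $f+P\in HC(A)$. Next, if $K\subset A$ is compact and $V\subset X$ is open, the set $\{f:\ \forall\vp\in K\ \exists n\ge1,\ f\circ\vp_n\in V\}$ is open, and $HC(A)$ is a countable intersection of such sets.
\end{proof}

\subsection{An interpolating construction}

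Let $0<\eps<1$. A set $Z\subset\D\setminus\{0\}$ is \emph{$\eps$-separated} if $c(a,b)\le\eps$ for all distinct $a,b\in Z$. It is \emph{$\eps$-thin} if
$$\sum_{b\in Z\setminus\{a\}}c(a,b)\le\eps\qquad\text{for all }a\in Z.$$
An $\eps$-separated set has finitely many points in each compact subset of $\D$. An $\eps$-thin set is $\eps$-separated and satisfies $\sum_{a\in Z}(1-|a|)<\infty$.

\begin{defi}
Let $(Z_k)_{k\ge1}$ be subsets of $\D\setminus\{0\}$, and $\Lambda_k=\{0\}\cup Z_1\cup\dots\cup Z_{k-1}$. We call $(Z_k)$
\begin{itemize}
\item a \emph{separated tower} if each $Z_k$ is $4^{-k}$-separated and $c(a,b)\le8^{-k}$ for $a\in Z_k$, $b\in\Lambda_k$;
\item a \emph{thin tower} if each $Z_k$ is $4^{-k}$-thin and $\sum_{a\in Z_k}\sum_{b\in\Lambda_k}c(a,b)\le8^{-k}$.
\end{itemize}
A sequence $(a_j)$ \emph{climbs} the tower if $a_j\in Z_{k_j}$ with $k_j\to\infty$.
\end{defi}

A thin tower is separated. Moreover, in a thin tower every $a\in Z_k$ satisfies
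\begin{equation}\label{weighted}
\sum_{l\ge1}2^l\sum_{b\in Z_l\setminus\{a\}}c(a,b)\le 2^k8^{-k}+2^k4^{-k}+\sum_{l>k}2^l8^{-l}\le2^{1-k}.
\end{equation}

\begin{thm}\label{interp}
\begin{enumerate}[a)]
\item Given a separated tower and $h\in H(\D)$, there is $F\in H(\D)$ such that $F\circ\psi_{a_j}\to h$ for every climbing sequence $(a_j)$.
\item Given a thin tower, there is a Blaschke product $u$ such that $u\circ\psi_{a_j}\to\id$ in $X$ for every climbing sequence. For every $h\in X$, the function $F=h\circ u$ belongs to $X$ and $F\circ\psi_{a_j}\to h$ in $X$.
\end{enumerate}
\end{thm}

Part b) is a variant of asymptotic interpolation on thin sequences \cite{GM,DN}. The idea of interpolating by moving the zeros of a Blaschke product is due to Earl \cite{Ea}.

\begin{proof}
For $a\in Z_k$ let $\Delta_a=\{z:\ d(z,a)\le k/2\}$. By \eqref{harnack},
\begin{equation}\label{disc}
c(z,b)<2^kc(a,b)\qquad(z\in\Delta_a,\ b\in\D).
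\end{equation}
Taking $b=0$ gives $1-|z|^2<4^{-k}$ on $\Delta_a$. If $z\in\Delta_a\cap\Delta_b$, with $a\in Z_k$, $b\in Z_l$, $l\le k$ and $a\ne b$, then $1=c(z,z)<2^{k+l}c(a,b)\le1$, which is absurd. So the disks $\Delta_a$ are disjoint, they avoid $0$, and only finitely many of them meet a given compact subset of $\D$.

a) Let $K_n$ be the union of $\{|z|\le1-1/n\}$ and of the disks $\Delta_a$ which meet this set. Each $\Delta_a$ is contained in $K_n$ or disjoint from it. The union of $K_n$ and finitely many further disks $\Delta_a$ has connected complement. This follows from Janiszewski's theorem on adding the disks one at a time, since each meets the previous union in a convex or empty set. Starting from $P_1=0$, Runge's theorem gives polynomials $P_n$ such that
\begin{itemize}
\item $|P_{n+1}-P_n|\le2^{-n}$ on $K_n$;
\item $|P_{n+1}-h\circ\psi_a^{-1}|\le2^{-n}$ on each $\Delta_a\subset K_{n+1}\setminus K_n$.
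\end{itemize}
Let $F=\lim P_n$. If $a\in Z_k$ and $\Delta_a\subset K_{n+1}\setminus K_n$, then $|F\circ\psi_a-h|\le2^{1-n}$ on $\{z:\ d(z,0)\le k/2\}$. Along a climbing sequence, both $k$ and $n$ tend to infinity.

b) Let $Z=\bigcup_kZ_k$, and write $\beta_w(z)=\frac{|w|}{w}\frac{w-z}{1-\bar wz}$ for $w\ne0$. For $a\in Z_k$ put $R_a=\tanh(k/4)$, so that $\psi_a$ maps $\{|x|\le R_a\}$ onto $\Delta_a$. The set $Q=\prod_{a\in Z}\{|x_a|\le R_a\}$ is convex, and compact in the product topology. For $x=(x_a)\in Q$ we define
$$w_a=\psi_a(x_a),\qquad u_x=\prod_{a\in Z}\beta_a\,\beta_{w_a}.$$
By \eqref{disc}, $\sum_a\sup_{w\in\Delta_a}(1-|w|^2)\le\sum_k2^k8^{-k}$. So $u_x$ is a Blaschke product, and the convergence at each point of $\D$ is uniform in $x$.

One has $\beta_a\circ\psi_a(z)=-z$. Also, $\beta_{w_a}\circ\psi_a$ is an automorphism vanishing at $x_a$ and depending continuously on $x_a$, so $\beta_{w_a}(a)=\lambda_a(x_a)x_a$ with $\lambda_a$ continuous and unimodular. Therefore $u_x\circ\psi_a(0)=0$ and
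$$(u_x\circ\psi_a)'(0)=x_a\Phi_a(x),\qquad \Phi_a(x)=-\lambda_a(x_a)\prod_{b\ne a}\beta_b(a)\beta_{w_b}(a).$$
The function $\Phi_a$ is continuous on $Q$, and it does not vanish because the disks are disjoint. By \eqref{disc} and \eqref{weighted}, for $a\in Z_k$,
$$|\Phi_a(x)|^2\ge1-\sum_{b\ne a}\big(c(a,b)+c(a,w_b)\big)\ge1-2^{2-k}.$$
By the Schauder--Tychonoff theorem, the map $x\mapsto\big(R_a\overline{\Phi_a(x)}/|\Phi_a(x)|\big)_{a\in Z}$ has a fixed point $x\in Q$. For $u=u_x$ we get $(u\circ\psi_a)'(0)=R_a|\Phi_a(x)|$.

Let $(a_j)$ climb the tower. The inner functions $v_j=u\circ\psi_{a_j}$ satisfy $v_j(0)=0$ and $v_j'(0)\to1$, whence $\|v_j-\id\|_2^2=2-2v_j'(0)\to0$. This settles the case $X=H(\D)$, and shows that $P\circ v_j\to P$ in $L^p(\T)$ for every polynomial $P$. Composition with an inner function is bounded on $H^p$ and on $L^p(\T)$, and it is isometric when the function vanishes at $0$ \cite{No}. Hence $h\circ u\in X$ and $h\circ v_j\to h$.
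\end{proof}

\subsection{A criterion for common hypercyclicity}

We use the theorem of Conejero, M\"uller and Peris \cite{CMP}: in a strongly continuous, locally equicontinuous semigroup $(T_t)_{t\ge0}$ of operators on a separable Fr\'echet space, all the $T_t$ with $t>0$ have the same hypercyclic vectors.

\begin{lem}\label{model}
There is $h\in X$ which is hypercyclic for $C_\chi$ whenever $\chi=\delta_r$ with $0<r<1$, or $\chi$ is a parabolic automorphism fixing $-1$.
\end{lem}

\begin{proof}
The polynomials vanishing at a given point of $\T$ are dense in $X$. We have $C_\chi^nP\to0$ if $P$ vanishes at the attractive fixed point of $\chi$, and $C_\chi^{-n}P\to0$ if $P$ vanishes at that of $\chi^{-1}$. By Kitai's criterion, each $C_\chi$ is hypercyclic. The maps $\chi$ form three one-parameter semigroups, so by \cite{CMP} we only have to intersect three residual sets.
\end{proof}

We fix such an $h$ from now on. A sequence $(a_j)$ in $\D\setminus\{0\}$ with $|a_j|\to1$ is said to \emph{follow} $\vp$ if
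\begin{itemize}
\item $\vp$ is hyperbolic, attracted to $\omega$, and $|\omega-a_j^*|=o(1-|a_j|)$; or
\item $\vp$ is parabolic and $\sup_j\inf_{n\ge0}d(a_j,\vp_n(0))<\infty$.
\end{itemize}

\begin{thm}\label{crit}
Suppose that there is a tower, separated if $X=H(\D)$ and thin otherwise, such that every $\vp\in A$ is followed by a climbing sequence. Then $HC(A)$ is dense in $X$.
\end{thm}

\begin{proof}
Let $F$ be given by Theorem \ref{interp}. Let $\vp\in A$ be followed by the climbing sequence $(a_j)$. Denote by $\omega$ and $\alpha$ the attractive fixed points of $\vp$ and $\vp^{-1}$; they coincide when $\vp$ is parabolic.

There are integers $n_j\to+\infty$ such that $d(a_j,\vp_{n_j}(0))$ is bounded. For parabolic $\vp$ this is the definition. For hyperbolic $\vp$ it follows from \eqref{shadow2} and \eqref{radial}, because the points $r_n\omega$ are equally spaced, for the distance $d$, along the radius. After extraction, $\tau_j=\psi_{a_j}^{-1}\circ\vp_{n_j}$ therefore converges to some $\tau\in\Aut$, uniformly on $\overline\D$.

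Since $\tau_j(\vp_{-n_j}(0))=-|a_j|$, we have $\tau(\alpha)=-1$. If $\vp$ is hyperbolic, we also have $\tau(\omega)=\lim\psi_{a_j}^{-1}(\omega)=1$ by \eqref{shadow2}. In both cases $\chi=\tau\circ\vp\circ\tau^{-1}$ is one of the maps of Lemma \ref{model}. As $C_\vp^n(h\circ\tau)=C_\tau C_\chi^nh$, the vector $h\circ\tau$ is hypercyclic for $C_\vp$. Finally,
$$F\circ\vp_{n_j}=(F\circ\psi_{a_j})\circ\tau_j\longrightarrow h\circ\tau.$$
The closure of the orbit of $F$ contains a hypercyclic vector, so it is $X$. Thus $F\in HC(A)$, and Proposition \ref{dense} applies.
\end{proof}

\section{Composition operators}

\subsection{Sparse subsets of the circle}

\begin{defi}
A set $B\subset\T$ is \emph{sparse} (resp.\ \emph{strongly sparse}) if, for every $\eps\in(0,1)$, there is an $\eps$-separated (resp.\ $\eps$-thin) set $Z$ such that each point of $B$ belongs to $I_\eps(a)$ for infinitely many $a\in Z$.
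\end{defi}

A nonempty compact set $K$ is \emph{uniformly perfect} if there are $\kappa,t_0\in(0,1)$ such that, for all $x\in K$ and $0<t\le t_0$, some $y\in K$ satisfies $\kappa t\le|x-y|\le t$. Arcs and self-similar Cantor sets are examples. Compact sets with no uniformly perfect subset are studied in \cite{SSS}.

\begin{thm}\label{geom}
\begin{enumerate}[a)]
\item A sparse set contains no uniformly perfect set.
\item A Borel set which contains no uniformly perfect set is sparse.
\item A set of Hausdorff dimension $0$ is strongly sparse. A strongly sparse set is sparse and has Lebesgue measure $0$.
\end{enumerate}
\end{thm}

\subsection{Main statements}

For $B\subset\T$, let $\cA(B)$ be the family of all parabolic or hyperbolic automorphisms whose attractive fixed point lies in $B$. Our question is the following.
\begin{quote}
For which sets $B$ does $\cA(B)$ have a common hypercyclic vector?
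\end{quote}
The parabolic maps alone impose no restriction.

\begin{thm}\label{thmP}
On $H(\D)$, on $H^p$ and on $L^p(\T)$, $1\le p<\infty$, the operators $C_\vp$, where $\vp$ runs over all parabolic automorphisms of $\D$, have a residual set of common hypercyclic vectors.
\end{thm}

With hyperbolic maps, the answer depends on the space.

\begin{thm}\label{thmH}
Let $X=H(\D)$ and $B\subset\T$. The following are equivalent.
\begin{enumerate}[(i)]
\item $HC(\cA(B))$ is dense in $X$.
\item Some $f\in X$ is hypercyclic, for each $\omega\in B$, for at least one $C_\vp$ with $\vp$ hyperbolic and attracted to $\omega$.
\item $B$ is sparse.
\end{enumerate}
If $B$ is a Borel set, they hold if and only if $B$ contains no uniformly perfect set.
\end{thm}

\begin{thm}\label{thmL}
Let $X=H^p$ or $X=L^p(\T)$, $1\le p<\infty$, and $B\subset\T$. Conditions (i) and (ii) above are equivalent to each of the following.
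\begin{enumerate}[(i)]
\setcounter{enumi}{2}
\item $B$ is strongly sparse.
\item There is a Blaschke product $u$ such that $\limsup_{t\to1}(1-t^2)|u'(t\omega)|=1$ for every $\omega\in B$.
\end{enumerate}
In particular, they hold whenever $B$ has Hausdorff dimension $0$.
\end{thm}

These theorems decide the question for every family made only of hyperbolic maps or only of parabolic maps. They also decide it for every $\sigma$-compact family.

\begin{cor}\label{sigma}
Let $A$ be a $\sigma$-compact family of automorphisms with no fixed point in $\D$, and let $B$ be the set of attractive fixed points of its hyperbolic members. If $B$ is sparse (for $X=H(\D)$) or strongly sparse (for the other spaces), then $HC(A)$ is residual. Otherwise it is empty.
\end{cor}

\begin{proof}
The hyperbolic members form a relatively open subset of $A$, which is therefore $\sigma$-compact. Combine Proposition \ref{dense} with Theorems \ref{thmP}, \ref{thmH} and \ref{thmL}.
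\end{proof}

In both theorems, (i)$\Rightarrow$(ii) is obvious, and the last sentence follows from Theorem \ref{geom}. We now prove the rest.

\subsection{Proof of existence}

\subsubsection{Parabolic automorphisms}

Parabolic orbits approach the circle tangentially, so a small number of points is enough to meet all of them. The same phenomenon underlies Littlewood's classical theorem on the failure of tangential limits.

\begin{lem}\label{horo}
There are positive numbers $s_m\to0$ and a thin tower $(W_m)$ of finite sets with the following property. Every parabolic $\vp$, with fixed point $\omega$, is followed by a sequence $a_m(\vp)\in W_m$ such that $|a_m(\vp)-\omega|\le3\sqrt{s_m}$.
\end{lem}

\begin{proof}
For integers $N_m\ge2000$, put $s_m=N_m^{-3/2}$ and $W_m=\{(1-s_m)\zeta:\ \zeta^{N_m}=1\}$. Two points of $W_m$ which are $j$ steps apart, $1\le j\le N_m/2$, satisfy $|1-\bar ab|\ge|a-b|\ge2j/N_m$. Hence $c(a,b)\le s_m^2N_m^2/j^2$, and $W_m$ is $(4/N_m)$-thin. Furthermore $\sum_{a\in W_m}(1-|a|)=N_m^{-1/2}$, and $c(a,b)\le4(1-|a|)/(1-|b|)$ for all $a,b\in\D$. Since the previous levels are finite, we can choose the $N_m$ one after the other so that $(W_m)$ is a thin tower.

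In the half-plane, the orbit of $0$ under $\vp$ is $\{1+int:\ n\ge0\}$, and each point of the half-line through these points is within hyperbolic distance $|t|$ of the orbit. In the disk, this half-line is
$$\{\omega e^{i\theta}\cos\theta:\ 0<\pm\theta\le\pi/2\},$$
with a sign determined by $\vp$. As $\sqrt{s_m}\ge2\pi/N_m$, there is $\theta$ of that sign such that $\sqrt{s_m}\le|\theta|\le2\sqrt{s_m}$ and $(\omega e^{i\theta})^{N_m}=1$. Take $a_m(\vp)=(1-s_m)\omega e^{i\theta}$. Then $|a_m(\vp)-\omega|\le3\sqrt{s_m}$. Since $s_m/3\le1-\cos\theta\le2s_m$, this point is at bounded hyperbolic distance from $\omega e^{i\theta}\cos\theta$.
\end{proof}

Theorem \ref{thmP} follows from Lemma \ref{horo}, Theorem \ref{crit} and Proposition \ref{dense}, because the parabolic automorphisms form a $\sigma$-compact set.

\subsubsection{Hyperbolic automorphisms}\label{exist}

We prove (iii)$\Rightarrow$(i) in Theorems \ref{thmH} and \ref{thmL}. Let $B$ be sparse (resp.\ strongly sparse). We construct a separated (resp.\ thin) tower such that, for every $k$:
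\begin{enumerate}[1.]
\item the Euclidean closure of $\Lambda_k$ does not meet $B$;
\item if $k$ is even, the arcs $I_{4^{-k}}(a)$, $a\in Z_k$, cover $B$;
\item if $k$ is odd and $\vp\in\cA(B)$ is parabolic, $Z_k$ contains one of the points $a_m(\vp)$.
\end{enumerate}
By 2 and 3, every $\vp\in\cA(B)$ will be followed by a climbing sequence, and Theorem \ref{crit} will give (i).

Suppose that $Z_1,\dots,Z_{k-1}$ have been chosen and that $\Lambda_k$ satisfies 1. Let $\ell(z)$ be the Euclidean distance from $z\in\overline\D$ to $\Lambda_k$. Then $\ell\le1$, and $\ell>0$ on $B$. For $b\in\Lambda_k$ we have $c(a,b)\le2(1-|a|)(1-|b|^2)/\ell(a)^2$, and in the thin case $\sum_{b\in\Lambda_k}(1-|b|^2)\le2$. So the condition linking $Z_k$ to $\Lambda_k$ in the definition of a tower holds as soon as
\begin{equation}\label{link}
\sup_{a\in Z_k}\frac{1-|a|}{\ell(a)^2}\le\frac{8^{-k}}4
\qquad\Big(\text{resp. }\sum_{a\in Z_k}\frac{1-|a|}{\ell(a)^2}\le\frac{8^{-k}}4\Big).
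\end{equation}

\emph{Even $k$.} Let $Z$ be given by the definition of a sparse (resp.\ strongly sparse) set, for $\eps=4^{-k}$. Remove from $Z$ the points where $\ell=0$, and finitely many points from each shell $\{2^{-n-1}<\ell\le2^{-n}\}$, $n\ge0$, in such a way that the remaining set $Z'$ satisfies \eqref{link}. This is possible because $1-|a|$ tends to $0$ along $Z$ (resp.\ is summable over $Z$).

If $\omega\in B$, the infinitely many $a\in Z$ with $\omega\in I_\eps(a)$ converge to $\omega$. Since $\ell(\omega)>0$, only finitely many of them have been removed. So the arcs $I_\eps(a)$, $a\in Z'$, cover $B$.

Let $Z_k$ be the set of those $a\in Z'$ whose arc is maximal for inclusion among these arcs. Only finitely many of the arcs are longer than a given one, so 2 holds. If $\omega\in B$, choose $b\in Z'$ with $\omega\in I_\eps(b)$. This arc is open, so it strictly contains $I_\eps(a)$ for all $a$ close enough to $\omega$. Hence $\omega\notin\overline{Z_k}$, and $\Lambda_{k+1}$ satisfies 1.

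\emph{Odd $k$.} By \eqref{weighted}, $W=\bigcup_{m>2k}W_m$ is $4^{-k}$-thin. Choose integers $2k<m_0<m_1<\cdots$ such that
$$3\sqrt{s_{m_n}}<2^{-n-1},\qquad\sum_{n\ge0}4^n\sum_{a\in W_{m_n}}(1-|a|)\le\frac{8^{-k}}4,$$
and put
$$Z_k=\bigcup_{n\ge0}\{a\in W_{m_n}:\ 2^{-n}\le\ell(a)\le2^{2-n}\}\subset W.$$
Then \eqref{link} holds. The function $\ell$ vanishes at every accumulation point of $Z_k$, so $\Lambda_{k+1}$ satisfies 1. Let $\vp$ be parabolic with fixed point $\omega\in B$, and choose $n\ge0$ with $\frac32\,2^{-n}\le\ell(\omega)\le3\cdot2^{-n}$. Since $|a_{m_n}(\vp)-\omega|<2^{-n-1}$, the point $a_{m_n}(\vp)$ belongs to $Z_k$. This gives 3 and completes the construction.

\subsection{Proof of necessity}

\begin{lem}\label{along}
Let $\vp$ be hyperbolic and attracted to $\omega$, and let $f\in HC(C_\vp)$. For every $g\in X$, there are $t_j\to1$ such that $f\circ\psi_{t_j\omega}\to g$ in $X$.
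\end{lem}

\begin{proof}
Let $\tau_n=\psi_{r_n\omega}^{-1}\circ\vp_n$ and $\tau=\lim\tau_n$, as in \eqref{radial}. Choose $n_j\to\infty$ with $f\circ\vp_{n_j}\to g\circ\tau$. Then $f\circ\psi_{r_{n_j}\omega}=f\circ\vp_{n_j}\circ\tau_{n_j}^{-1}\to g$.
\end{proof}

We now prove (ii)$\Rightarrow$(iii). By the lemma, for each $\omega\in B$ there are $t_j\to1$ with $f\circ\psi_{t_j\omega}\to\id$ in $X$.

\subsubsection{The holomorphic case}

Let $Z$ be the set of zeros $a\ne0$ of $f$ such that $c(a,b)\le\eps$ for every other zero $b$. It is $\eps$-separated. Given $\omega\in B$, Hurwitz's theorem provides zeros $a_j$ of $f$ with $\rho(a_j,t_j\omega)\to0$, whose hyperbolic distance to the other zeros tends to infinity. For large $j$ we thus have $a_j\in Z$, and $\omega\in I_\eps(a_j)$ by \eqref{shadow}. Since $|a_j|\to1$, the set $B$ is sparse.

\subsubsection{The $L^p$ and $H^p$ case}

We only use convergence in $L^1(\T)$, for the normalized Lebesgue measure. Write $g[z]$ for the Poisson integral of $g$ at $z$. Recall that $g[\sigma(0)]$ is the mean of $g\circ\sigma$ for $\sigma\in\Aut$, and that $|g[z]|\le2\|g\|_1/(1-|z|)$. Fix $0<\theta<1/8$, and put
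$$\eta=\theta^2/4,\qquad g_a=f\circ\psi_a-\id,\qquad Y=\{a:\ |a|\ge\tfrac12,\ \|g_a\|_1<\eta\}.$$
For $a,b\in Y$, let $\sigma=\psi_a^{-1}\circ\psi_b$ and $b'=\sigma(0)=\psi_a^{-1}(b)$. Then $|b'|=\rho(a,b)$ and
\begin{equation}\label{cocycle}
g_a\circ\sigma=g_b+\id-\sigma.
\end{equation}
Taking means gives $|b'|\le\eta+2\eta/(1-|b'|)$, so $|b'|(1-|b'|)\le3\eta<\theta(1-\theta)$. Consequently $|b'|<\theta$ or $|b'|>1-\theta$. In the second case $|\sigma'(0)|=1-|b'|^2<2\theta$, and the Fourier coefficient of index $1$ in \eqref{cocycle} shows that
\begin{equation}\label{big}
|g_a|[b']=\|g_a\circ\sigma\|_1\ge1-\eta-2\theta\ge\tfrac12.
\end{equation}

Let $Z$ be a maximal subset of $Y$ whose points are at mutual $\rho$-distances at least $\theta$. These distances then exceed $1-\theta$. If $\omega\in B$, then $t_j\omega\in Y$ for large $j$, so $\rho(a,t_j\omega)<\theta$ for some $a\in Z$. By \eqref{shadow}, $\omega\in I_{16\theta}(a)$ for infinitely many $a\in Z$. It remains to show that $Z$ is $C\eta$-thin when $\theta$ is small. We adapt the usual covering argument for Carleson measures (see \cite[Chapter I]{Ga}).

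Let $G\subset Z$ be finite and nonempty, and let $S$ be the maximum over $a\in G$ of $\sum_{b\in G\setminus\{a\}}c(a,b)$. Fix $a$ attaining it. For $b\in G\setminus\{a\}$ put $b'=\psi_a^{-1}(b)$ and $J_b=I_1(b')$. The length of $J_b$ is comparable to $1-|b'|^2=c(a,b)$. The point $b'$ lies in a Stolz angle of fixed aperture at each point of $J_b$. So by \eqref{big}, the Hardy--Littlewood maximal function of $g_a$ is at least $1/C$ on $J_b$. By the weak type inequality, $\bigcup_bJ_b$ has measure at most $C\eta$.

Going through the arcs by decreasing length, select disjoint arcs $J_b$, $b\in G'$, such that every $J_e$, $e\in G\setminus\{a\}$, meets a selected arc $J_b$ which is at least as long. For such a pair, \eqref{size} gives $|1-\overline{b'}e'|\le C(1-|b'|)$. Since $c(b,e)=c(b',e')$, this yields $c(a,e)\le C\,c(a,b)\,c(b,e)$. Summing over $e$, and recalling that $c(b,b)=1$, we obtain
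$$S\le C(1+S)\sum_{b\in G'}c(a,b)\le C(1+S)\eta.$$
As $S$ is finite, $S\le2C\eta$ when $\theta$ is small. Hence $B$ is strongly sparse.

\subsubsection{The condition on Blaschke products}

Assume that $B$ is strongly sparse, and let $u$ be given by Theorem \ref{interp} for the tower of \S\ref{exist}. For $\omega\in B$ there is a climbing sequence with $|\omega-a_j^*|=o(1-|a_j|)$. By \eqref{shadow2}, $x_j=\psi_{a_j}^{-1}(|a_j|\omega)\to0$, so
$$(1-|a_j|^2)\big|u'(|a_j|\omega)\big|=(1-|x_j|^2)\big|(u\circ\psi_{a_j})'(x_j)\big|\to1.$$
With the Schwarz--Pick lemma, this gives (iv).

Conversely, assume (iv). At a simple zero $a$ of $u$, the quantity $(1-|a|^2)|u'(a)|$ is the product of the $\rho(a,b)$ over the other zeros $b$. Therefore
\begin{equation}\label{zeros}
\sum_{b\ne a}c(a,b)\le-2\log\big((1-|a|^2)|u'(a)|\big),
\end{equation}
and the zeros $a\ne0$ with $(1-|a|^2)|u'(a)|\ge e^{-\eps/2}$ form an $\eps$-thin set $Z$. Let $\omega\in B$. By the theorems of Montel and Schwarz, $u\circ\psi_{t_j\omega}$ tends to a rotation for some $t_j\to1$. By Hurwitz's theorem, $u$ has zeros $a_j$ with $\rho(a_j,t_j\omega)\to0$ and $(1-|a_j|^2)|u'(a_j)|\to1$. For large $j$ we get $a_j\in Z$ and $\omega\in I_\eps(a_j)$, which proves (iii).

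\subsection{Proof of Theorem \ref{geom}}

Parts a) and b) use ideas from Diophantine games \cite{Sc,Mc}. Part a) is a nested interval argument in the manner of Schmidt. The use of determinacy in b) comes from Badziahin, Harrap, Nesharim and Simmons \cite[Corollary 4.2]{BHNS}, who show that a Borel set meeting every uniformly perfect set is absolute winning. We first describe a way to produce separated and thin sets.

\begin{lem}\label{levels}
Let $0<q\le1/16$. For $j\ge1$, let $E_j\subset\T$ be a set whose points are at mutual distances at least $q^{j-1}/2$, and put
$$Z=\{(1-q^{j-1/2})x:\ j\ge1,\ x\in E_j\}.$$
\begin{enumerate}[1.]
\item A point of $\T$ which is within $7q^j$ of $E_j$ for infinitely many $j$ belongs to $I_{8\sqrt q}(a)$ for infinitely many $a\in Z$.
\item $Z$ is $Cq$-separated.
\item If, for all $l$, every disk of radius $T\ge q^l$ contains at most $4(T/q^l)^{1/2}$ points of $E_l$, then $Z$ is $Cq^{1/4}$-thin.
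\end{enumerate}
\end{lem}

\begin{proof}
The first assertion is clear. Put $h_j=q^{j-1/2}$. If $a,b\in Z$ come from $x\in E_j$ and $y\in E_l$, and $H=\max(h_j,h_l)$, then \eqref{size} gives
$$c(a,b)\le\frac{Ch_jh_l}{(H+|x-y|)^2}.$$
For $l\ne j$ this is at most $Cq$. For $l=j$, its sum over $y\ne x$ is at most $Ch_j^2q^{2-2j}=Cq$. This proves 2. Under the hypothesis of 3, we split $E_l$ into dyadic annuli around $x$ and find, for $l\ne j$,
$$\sum_{y\in E_l}c(a,b)\le C\,\frac{h_jh_l}{H^2}\Big(\frac H{q^l}\Big)^{1/2}\le Cq^{|l-j|/2-1/4}.$$
Summing over $l$ gives 3.
\end{proof}

\emph{Proof of a).} Let $K\subset\T$ be uniformly perfect with constants $\kappa$ and $t_0$. Put $q=\kappa/8$ and $t_n=q^nt_0$. Let $Z$ be $\eps$-separated, with $\eps$ small in terms of $\kappa$. We find a point of $K$ which lies in only finitely many arcs $I_\eps(a)$, $a\in Z$.

Start from any $x_0\in K$, and suppose that $x_n\in K$ is chosen. By \eqref{size}, two points $a,b$ of the box
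$$\{z:\ t_{n+1}<1-|z|\le t_n,\ |z^*-x_n|\le3t_n\}$$
satisfy $c(a,b)\ge q^2/C$. So this box contains at most one point $a$ of $Z$. If it contains none, put $x_{n+1}=x_n$. Otherwise take $y\in K$ with $\kappa t_n\le|y-x_n|\le t_n$, and choose $x_{n+1}\in\{x_n,y\}$ with $|x_{n+1}-a^*|\ge\kappa t_n/2$.

The limit $\omega\in K$ of $(x_n)$ satisfies $|\omega-x_n|\le2t_n$ for all $n$. Let $a\in Z$ with $t_{n+1}<1-|a|\le t_n$. If $a$ is in the box, then $|\omega-a^*|\ge\kappa t_n/2-2t_{n+1}=\kappa t_n/4$. If it is not, then $|\omega-a^*|>t_n$. Thus, for $\eps\le\kappa/4$, the relation $\omega\in I_\eps(a)$ forces $1-|a|>t_0$, and there are finitely many such $a$.

\medskip
\emph{Proof of b).} Identify $\T$ with $\R/\Z$. Fix an integer $L\ge16$, and put $q=1/L$ and $M=L^2$. Consider the tree of closed $M$-adic subintervals of $[0,1]$, those of generation $n$ having length $q^{2n}$. Two players start from an interval of the tree. At each turn Alice marks one child of the current interval, and Bob moves to a different child. Bob wins if the intervals he visits shrink to a point of $B$. Since $B$ is Borel, one of the players has a winning strategy, by Martin's theorem \cite{Ma}.

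Suppose that Bob has one. At each position it can lead to two different children: his answer to some mark, and his answer when that very child is marked. We obtain a binary subtree whose branches converge to the points of a compact set $K\subset B$. An interval of generation $n\ge1$ of this subtree has four grandchildren in it, so it contains two points of $K$ at distance at least $M^{-n-2}$. It follows that $K$ is uniformly perfect, contrary to the hypothesis.

Hence Alice has a winning strategy from every interval. We mark one child $J(I)$ of every interval $I$, by induction on the generation, as follows. Alice plays her strategy from $[0,1]$, and at each marked interval she starts afresh with her strategy from that interval. A branch with finitely many marked intervals ends with a play won by Alice. So each point of $B$ lies in infinitely many marked intervals.

Let $E_{2n+1}$ be the set of endpoints of the intervals of generation $n$. Let $E_{2n+2}$ consist of those midpoints of intervals $J(I)$, with $I$ of generation $n$, which are at distance at least $q^{2n+1}/2$ from $E_{2n+1}$. In the metric of $\R/\Z$, the points of $E_j$ are at mutual distances at least $q^{j-1}$, and every point of $J(I)$ is within $q^j$ of $E_j$ for $j=2n+1$ or $j=2n+2$. The chordal distance is between $4$ and $2\pi$ times this metric, so parts 1 and 2 of Lemma \ref{levels} apply. As $L$ is arbitrary, $B$ is sparse.

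\medskip
\emph{Proof of c).} A strongly sparse set is clearly sparse, and it is null by the Borel--Cantelli lemma. Now let $B$ have dimension $0$. Fix $q\le1/16$, and define $\gamma\in(0,1/2)$ by $q^{-\gamma}=4/3$. There are closed disks $D(y_n,\varrho_n)$, centred on $\T$, which cover each point of $B$ infinitely often and satisfy $\sum\varrho_n^\gamma<\infty$. Choose $\lambda_n\to\infty$ with $\sum\lambda_n\varrho_n^\gamma<\infty$, and let $\mu$ be the finite measure with mass $\lambda_n\varrho_n^\gamma$ at $y_n$.

Say that $x\in\T$ is \emph{$j$-heavy} if
$$0<\mu(D(x,T))\le\tfrac43\,(T/q^j)^\gamma\,\mu(D(x,q^j))\qquad\text{for all }T\ge q^j.$$
For $\omega\in B$, the numbers $m_j=q^{-j\gamma}\mu(D(\omega,q^j))$, $j\in\Z$, are bounded for $j\le0$ and unbounded for $j\ge1$. So for infinitely many $j\ge1$ we have $m_j\ge m_i$ for all $i\le j$, and $\omega$ is then $j$-heavy.

Let $E_j$ be a maximal set of $j$-heavy points at mutual distances greater than $2q^j$. Each point of $B$ is within $2q^j$ of $E_j$ for infinitely many $j$, and the disks $D(x,q^j)$, $x\in E_j$, are disjoint. Given $n$ points of $E_j$, let $x$ be the one whose disk has the least mass. If all $n$ disks lie in $D(x,T)$, then
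$$n\le\tfrac43(T/q^j)^\gamma.$$
For $T=q^{j-1}$ this reads $n\le16/9$, so the points of $E_j$ are at mutual distances at least $q^{j-1}/2$. If the $n$ points lie in a disk of radius $T\ge q^j$, we use the inequality with $3T$ and get $n\le4(T/q^j)^{1/2}$. By Lemma \ref{levels}, and since $q$ is arbitrarily small, $B$ is strongly sparse.\qed

\section{Final remarks}

\subsection{}\label{examples}
Let us give some examples, writing points of $\T$ as $e^{2\pi ix}$. The Liouville numbers form a residual set of dimension $0$, which is therefore allowed on all our spaces. Self-similar Cantor sets are uniformly perfect and can have arbitrarily small dimension; they are allowed on none. Neither is the whole circle, even on $H(\D)$.

Let $B_0$ be the set of $x$ whose binary expansion contains arbitrarily long blocks of zeros. It has full measure. It is sparse: apply Lemma \ref{levels} with $q=2^{-s}$, $s\ge4$, and with $E_j$ the roots of unity of order $2^{s(j-1)}$. So $B_0$ is allowed on $H(\D)$, but not on $H^p$.

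There are also strongly sparse compact sets of dimension $1$. Put $t_k=1-2^{-k}$, and let $u(z)=\prod_k\beta_{t_k}(z^{N_k})$. Let $a$ be a zero with $a^{N_k}=t_k$, so that $1-|a|\asymp2^{-k}/N_k$. The $k$-th factor contributes at least $t_k$ to $(1-|a|^2)|u'(a)|$. If $(N_k)$ grows fast enough, the product of the earlier factors has modulus at least $t_k$ at $a$, and the $l$-th factor has modulus at least $1-2^{1-l}$ at $a$ for $l>k$. By \eqref{zeros}, the zeros with $k$ large form an $\eps$-thin set. Hence
$$\{\omega\in\T:\ |\omega^{N_k}-1|\le4^{-k}\text{ for all }k\}$$
is strongly sparse. It has dimension $1$ if $(N_k)$ grows fast enough, by \cite[Example 4.6]{Fa}.

\subsection{}
One might expect Fatou's theorem to be the only difference between Theorems \ref{thmH} and \ref{thmL}. This is not so.

\begin{prop}
There is a sparse set of measure $0$ which is not strongly sparse.
\end{prop}

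\begin{proof}
We work in $\R/\Z$ with closed dyadic intervals. Generation $0$ consists of $[0,1/2]$. Let $I=[x,x+\ell]$ be of generation $k$. In each $I^n=[x+2^{-n}\ell,x+2^{1-n}\ell]$, $n\ge1$, choose finitely many non-overlapping dyadic intervals whose binary addresses end with $k+1$ zeros, and which cover between $1/3$ and $2/3$ of $I^n$. This is possible because $B_0$ has full measure. These intervals are the children of $I$. Let $B$ consist of the left endpoints of the intervals of all generations, and of the limits of infinite lines of descendants. Then $B$ is null, and it is sparse because $B\subset B_0$.

Suppose that $Z$ is $\eps$-thin, with $\eps$ small, and that each point of $B$ lies in infinitely many arcs $I_\eps(a)$, $a\in Z$. Write $h_a=1-|a|$. After deleting finitely many points, we may assume that $h_a<1/2$ on $Z$. Call $I$ \emph{free} if it meets no $I_\eps(a)$ with $h_a\ge|I|$. The interval $[0,1/2]$ is free. We show that each free interval $I=[x,x+\ell]$ has a free child. This produces a point of $B$ lying in no $I_\eps(a)$, a contradiction.

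Among the $a\in Z$ with $h_a<\ell$ and $x\in I_{\sqrt\eps}(a)$, which exist since $x\in B$, take one with $h_a$ largest. Choose $n\ge1$ with $h_a/2<|I^n|\le h_a$. Consider the points $b\in Z$ such that $I_\eps(b)$ meets $I^n$. They satisfy $h_b<\ell$ because $I$ is free, and $b\ne a$ because $I_\eps(a)$ is within $C\sqrt\eps\,h_a$ of $x$. By \eqref{size}, $c(a,b)\asymp\min(h_a/h_b,h_b/h_a)$. If $h_b>h_a$, then $h_a\le C\eps h_b$, so $x\in I_{C\eps}(b)\subset I_{\sqrt\eps}(b)$, against the choice of $a$. Hence $h_b\le h_a$ for all these $b$, and thinness gives $\sum_bh_b\le C\eps h_a$. A child in $I^n$ which is not free lies within $Ch_b$ of one of the points $b^*$. These children have total length at most $C\eps h_a<|I^n|/3$, so some child is free.
\end{proof}

\subsection{}
On $H(\D)$, the vectors of Theorem \ref{thmH} work for an infinite-dimensional family of symbols.

\begin{prop}
Let $f\in H(\D)$ be hypercyclic for $C_\vp$, where $\vp$ is a hyperbolic automorphism attracted to $\omega$. Then $f$ is hypercyclic for $C_\phi$ whenever $\phi$ is a univalent self-map of $\D$ with Denjoy--Wolff point $\omega$ and angular derivative $1/\lambda<1$ at $\omega$.
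\end{prop}

\begin{proof}
Move to the right half-plane, with $\omega$ at infinity. By Valiron's theorem (see \cite{BP}), $\phi_n/|\phi_n(1)|$ converges locally uniformly to a nonconstant self-map $\sigma$ of the half-plane such that $\sigma\circ\phi=\lambda\sigma$. By Hurwitz's theorem, $\sigma$ is univalent.

Let $g$ be hypercyclic for composition with $w\mapsto\lambda w$. Lemma \ref{along} gives $t_j\to\infty$ such that $f(t_jw)\to g(w)$ locally uniformly. Since $|\phi_{n+1}(1)/\phi_n(1)|\to\lambda$, after extraction there are integers $n_j$ with $|\phi_{n_j}(1)|/t_j\to\kappa\in[1,\lambda]$. Then $f\circ\phi_{n_j}\to g(\kappa\sigma)$. The orbit of this limit under $C_\phi$ is $\{g(\lambda^m\kappa\sigma):\ m\ge0\}$. It is dense, because composition with the univalent map $\kappa\sigma$ has dense range, by Runge's theorem.
\end{proof}

\subsection{}
Our results leave one kind of family undecided. Let $B$ be strongly sparse. Theorem \ref{thmL} deals with the parabolic maps whose fixed points lie in $B$, and Corollary \ref{sigma} lets us add all the other parabolic maps when $B$ is $\sigma$-compact. We have not determined when they can be added for a general $B$. The same question arises on $H(\D)$ for sparse sets.

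\end{document}
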